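# The fundamental theorem of coalgebras in higher algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nonzero homotopy-coherent coalgebra with no nonzero finite-dimensional comodule, so the classical fundamental theorem of coalgebras fails in higher algebra. We then prove a replacement, valid over every commutative ring spectrum, in which finite-dimensional comodules give way to $\mathbb Q$-indexed chains of comodules with compact transition maps. It follows that every $\mathbb E_1$-coalgebra is reconstructed from a fibre functor on a dualizable category. This yields a formula for all universal measuring coalgebras. It also identifies the cofree $\mathbb E_1$-coalgebra over a field with Sweedler's classical cofree coalgebra.

## 1. Introduction

### The problem and previous results

For algebras $A,B$ over a field, Sweedler's universal measuring coalgebra $P(A,B)$ represents the functor $C\mapsto \mathrm{Alg}(A,\mathrm{Hom}(C,B))$. Vasilakopoulou [V, §6.1] constructed it in every locally presentable symmetric monoidal closed category and showed that it enriches monoids in comonoids; see also [HLV]. Péroux [Pe] extended this to $\infty$-categories, where we write $\{A,B\}$. Both constructions use an adjoint functor theorem, which does not describe the object produced.

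Over a field, the description comes from the *fundamental theorem of coalgebras* [Sw]: coalgebras and comodules are unions of finite-dimensional subobjects. This theorem also gives Tannaka reconstruction [JS] and the description of cofree coalgebras. We ask what replaces it for homotopy-coherent coalgebras. The best previous results that I know are these.

* The classical theorem holds for strict dg coalgebras over a field [GG, AJ].
* Schäppi [Sc] proved reconstruction over general 1-categorical bases, assuming enough dualizable comodules. Pridham [Pr] treated dg categories with fibre functors to finite-dimensional complexes.
* Péroux [Pe, §3.3] expressed cofree coalgebras through Sweedler duals, assuming that the $\infty$-category of coalgebras is compactly generated.
* Petersen, Roca i Lucio and Yalin [PRY1] proved that $A_\infty$-coalgebras model $\mathbb E_1$-coalgebras over a field. They note that no workable description of the cofree $A_\infty$-coalgebra is available. In [PRY2] they point out that strict dg coalgebras do not give a model.

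### Results

Fix an $\mathbb E_\infty$-ring $R$ and put $\mathcal V=\mathrm{Mod}_R$. Algebras and coalgebras are $\mathbb E_1$ and (co)unital. The letters $\mathcal D,\mathcal E,\mathcal S$ denote presentable stable $R$-linear $\infty$-categories, and **$\mathcal D$ is compactly generated**.

A functor is *continuous* if it is $R$-linear and preserves colimits. It is *strongly continuous* if, in addition, its right adjoint $F^r$ preserves colimits. A map in $\mathcal D$ is *compact* if it factors through a compact object. For $\mathcal D=\mathrm{Mod}_k$ with $k$ a field, this means finite rank on total homology.

Let $U:\mathcal E\to\mathcal D$ be continuous, and let $\mathcal E_0$ be the full subcategory of objects $M$ with $UM$ $\omega_1$-compact. We assume that $\mathcal E_0$ is essentially small. This holds for all the forgetful functors below, since their fibres are small.

**Definition.** A *chain* in $\mathcal E$ is a diagram $M_\bullet:(\mathbb Q,\le)\to\mathcal E_0$ such that $UM_s\to UM_t$ is compact whenever $s<t$. Let $\mathrm{Nuc}(\mathcal E)\subseteq\mathrm{Ind}(\mathcal E_0)$ be the localizing subcategory generated by the formal colimits $|M_\bullet|$ of chains. Let $\lambda:\mathrm{Nuc}(\mathcal E)\to\mathcal E$ be the colimit functor. We call $U\lambda$ the *fibre functor*.

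A constant chain is just an object $M$ with $UM$ compact.

**Theorem A (fundamental theorem).** *Let $G$ be a continuous comonad on $\mathcal D$, let $M$ be a $G$-comodule, and let $w:W\to UM$ be a map from a compact object. There are a chain of comodules $M_\bullet$ and a map $\operatorname{colim}M_t\to M$ such that $w$ lifts to $UM_0$.*

Continuous comonads on $\mathcal V$ are the same as coalgebras. Other choices of $\mathcal D$ give corings and the homotopy-coherent version of the cocategories of [V, §7.3].

Let $\mathrm{Dual}_{/\mathcal D}$ be the $\infty$-category of dualizable categories over $\mathcal D$, with all functors strongly continuous. An object $F:\mathcal S\to\mathcal D$ has a continuous comonad $\mathrm{coEnd}(F)=FF^r$. For $\mathcal D=\mathcal V$ we identify this with the coalgebra $FF^r(R)$.

**Theorem B (reconstruction).** *Let $G$ be a continuous comonad on $\mathcal D$.*

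1. *$\mathrm{Nuc}(\mathrm{Comod}_G)$ is dualizable, its fibre functor $F$ is strongly continuous, and $\mathrm{coEnd}(F)\simeq G$ as comonads. The functor $\lambda$ has a fully faithful right adjoint.*
2. *The assignment $G\mapsto\mathrm{Nuc}(\mathrm{Comod}_G)$ is a fully faithful right adjoint to $\mathrm{coEnd}$. In particular, $\mathrm{Coalg}(\mathcal V)$ is a reflective localization of $\mathrm{Dual}_{/\mathcal V}$.*

For algebras $A,B$ in $\mathcal V$, let $\mathrm{Rep}(A,B)$ be the category of $R$-modules $X$ equipped with a right $A$-action on the left $B$-module $B\otimes X$. Its forgetful functor returns $X$. For $B=R$ it is the category of right $A$-modules.

**Theorem C (measuring coalgebras).** *Let $F$ be the fibre functor of $\mathrm{Nuc}(\mathrm{Rep}(A,B))$. Then $\{A,B\}\simeq\mathrm{coEnd}(F)$ as coalgebras. Its underlying module is*
$$\{A,B\}\simeq\operatorname*{colim}_{(Y,\ \varphi:FY\to R)}FY,$$
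*where $Y$ ranges over the $\omega_1$-compact objects of $\mathrm{Nuc}(\mathrm{Rep}(A,B))$.*

**Theorem D (cofree coalgebras).** *Let $k$ be a field and $V$ any $\mathbb Z$-graded vector space. The classical cofree graded coalgebra $T(V)$, with no conilpotence condition, is the cofree $\mathbb E_1$-coalgebra on $V$. Thus $H_*\mathrm{Cofree}(X)\cong T(H_*X)$, naturally in $X\in\mathrm{Mod}_k$.*

The last theorem shows that constant chains do not suffice in Theorems A–C.

**Theorem E (counterexamples).**

1. *If $R\ne0$, there is a coalgebra $C$ with underlying module $\bigoplus_{\mathbb N}(R\oplus R[1])$ that has no nonzero comodule perfect over $R$.*
2. *Over a field $k$, this $C$ receives no map from any strict dg coalgebra with nonzero homology. Moreover, $\mathrm{Coalg}(\mathrm{Mod}_k)$ is not compactly generated.*
3. *Over any field $k$, there is a finite cell dg algebra $A$ such that $\{A,k\}\neq0$, although every $A$-module with finite-dimensional homology is zero. The strict Sweedler dual of every dg model of $A$ is acyclic.*

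So the enrichment of [Pe] is not the derived functor of the strict enrichment of [V, AJ], even for finitely presented algebras.

To my knowledge, Theorems A–E are new. I borrow the use of pro-objects in coalgebra theory from Bachmann–Burklund [BB] and Heuts [H]. The category $\mathrm{Nuc}$ is modelled on the nuclear modules of Clausen and Scholze and on the construction of limits of dualizable categories in [E, Ra]. The main new step is the interpolation in Lemma 2.3.

### Standard facts

We use the following from [E, §2] and [Ra, §§1–2].

* **(D1)** $\mathcal S$ is dualizable if and only if it has a fully faithful strongly continuous functor to a compactly generated category.
* **(D2)** A dualizable $\mathcal S$ is $\omega_1$-compactly generated, and $\operatorname{colim}:\mathrm{Ind}(\mathcal S^{\omega_1})\to\mathcal S$ has a fully faithful left adjoint $\hat y$.
* **(D3)** The notion of compact map extends to dualizable categories, and strongly continuous functors preserve compact maps. A dualizable $\mathcal S$ is generated by the colimits of diagrams $x_\bullet:\mathbb Q\to\mathcal S^{\omega_1}$ with compact transition maps. The functor $\hat y$ sends such a colimit to the formal colimit of $x_\bullet$.

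Colimit-preserving adjoints of $R$-linear functors are automatically $R$-linear, because $\mathcal V$ is generated by its unit.

If $F:\mathcal S\to\mathcal D$ is strongly continuous, then $\mathrm{Map}(FF^r,H)\simeq\mathrm{Map}(F,HF)$ for continuous endofunctors $H$ of $\mathcal D$. The theory of endomorphism objects [HA, §4.7.1], dualized, therefore gives
$$\mathrm{Map}_{\mathrm{Comonad}}(\mathrm{coEnd}(F),G)\simeq\{\text{lifts of }F\text{ to }\mathrm{Comod}_G\}.\tag{1}$$

## 2. Proof of Theorem A

Put $\mathcal M=\mathrm{Comod}_G$. The cofree functor $U^r$ preserves colimits, since $UU^r=G$ does and $U$ creates them.

The comonad $G$ extends to an exact comonad on $\mathrm{Pro}(\mathcal D)$ that preserves cofiltered limits. Let $\widehat{\mathcal M}$ be its category of comodules. The forgetful functor $U:\widehat{\mathcal M}\to\mathrm{Pro}(\mathcal D)$ creates colimits, finite limits and cofiltered limits, by the dual of [HA, §4.2.3].

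The embedding $\mathcal D\to\mathrm{Pro}(\mathcal D)$ is exact and preserves colimits. It identifies $\mathcal M$ with the full subcategory of $\widehat{\mathcal M}$ on comodules whose underlying pro-object is constant.

Call $P\in\widehat{\mathcal M}$ *profinite* if $\mathrm{Map}(UP,-)$ preserves filtered colimits of objects of $\mathcal D$. We need two observations.

* **(P1)** If $P$ is profinite, every map from $UP$ to an object of $\mathcal D$ factors through a compact object.
* **(P2)** If $M_0\leftarrow M_1\leftarrow\cdots$ is a tower in $\mathcal M$ whose underlying maps are compact, then its limit in $\widehat{\mathcal M}$ is profinite.

The first holds because $\mathcal D$ is compactly generated. The second holds because the underlying pro-object is equivalent to a tower of compact objects.

We shall build diagrams by repeated factorization. A diagram indexed by a finite linear order is freely determined by its consecutive arrows, so a factorization of one such arrow extends it to a larger order. A sequence of these extensions defines a diagram on the union of the orders.

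**Lemma 2.1.** *Let $f:P\to M$ be a map with $P$ profinite and $M\in\mathcal M$. Let $UP\to W\to UM$ be a factorization of $Uf$ with $W$ compact. Then $f$ factors as $P\to M'\to M$, where $M'\in\mathcal M$, the map $UM'\to UM$ is compact, and $W\to UM$ lifts to $UM'$ as a map under $UP$.*

*Proof.* Let $J$ be the category of factorizations $W\to W'\to UM$ with $W'$ compact. It is filtered, has initial object $W$, and satisfies $\operatorname{colim}_JW'\simeq UM$. Put
$$M(W')=M\times_{U^rUM}U^rW'\in\mathcal M.$$
Since $U^r$ preserves colimits and $\mathcal M$ is stable, $\operatorname{colim}_JM(W')\simeq M$.

By adjunction, $UM(W')\to UM$ factors through $W'$, so it is compact. Also by adjunction, a lift of $f$ to $M(W')$ is the same as a lift of $Uf$ to $W'$. Hence $f$ lifts to $M(W)$, and so to the whole diagram $M(-)$.

For $Z\in\mathcal D$ equipped with a map from $UP$, the space $\mathrm{Map}_{UP/}(W,Z)$ is a fibre of $\mathrm{Map}(W,Z)\to\mathrm{Map}(UP,Z)$. Both terms preserve filtered colimits in $Z$. Therefore
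$$\mathrm{Map}_{UP/}(W,UM)\simeq\operatorname*{colim}_J\mathrm{Map}_{UP/}(W,UM(W')).$$
The given factorization comes from some $W'$. Take $M'=M(W')$. ∎

**Lemma 2.2.** *Under the same hypotheses, $f$ factors as $P\to P'\to M'\to M$, where $P'$ is profinite, $M'\in\mathcal M$, the map $UM'\to UM$ is compact, and $W\to UM$ lifts to $UP'$ under $UP$.*

*Proof.* The output of Lemma 2.1 satisfies its hypotheses again, with the same $P$ and $W$. Iterating gives a tower $M\leftarrow M'\leftarrow M''\leftarrow\cdots$ under $P$ with compact underlying maps, together with compatible lifts of $W$ under $UP$. Let $P'$ be its limit in $\widehat{\mathcal M}$ and apply (P2). ∎

**Lemma 2.3 (interpolation).** *Every map $P\to M$, with $P$ profinite and $M\in\mathcal M$, factors as*
$$P\to N\to Q\to M$$
*with $N\in\mathcal M_0$ and $Q$ profinite.*

*Proof.* By (P1) and Lemma 2.2, the map factors as $P\to P_1\to M_1\to M$. Here $P_1$ is profinite, $M_1\in\mathcal M$, and both $UP\to UP_1$ and $UM_1\to UM$ factor through compact objects. Apply the same step to $P_1\to M_1$, and continue. We obtain a diagram
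$$P=P_0\to P_1\to P_2\to\cdots\ \cdots\to M_2\to M_1\to M_0=M.$$
Each $UP_n\to UP_{n+1}$ factors through a compact object $W_n$, and each $UM_{n+1}\to UM_n$ is compact.

Form $N=\operatorname{colim}P_n$ and $Q=\lim M_n$ in $\widehat{\mathcal M}$. The diagram gives a factorization $P\to N\to Q\to M$, and $Q$ is profinite by (P2).

By cofinality, $UN\simeq\operatorname{colim}W_n$ in $\mathrm{Pro}(\mathcal D)$. Since $\mathcal D\to\mathrm{Pro}(\mathcal D)$ preserves colimits, $UN$ is constant. It is a countable colimit of compact objects, so $N\in\mathcal M_0$. ∎

*Proof of Theorem A.* Lemma 2.2, applied to $0\to M$, gives a map $P\to M$ with $P$ profinite and a lift of $w$ to $UP$.

Apply Lemma 2.3 to this map. The result is a finite sequence whose terms are alternately profinite and in $\mathcal M$. Apply Lemma 2.3 to every consecutive arrow from a profinite term to a term in $\mathcal M$, and repeat indefinitely.

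Consider the newly inserted terms that lie in $\mathcal M_0$. At each stage, a new one is inserted before the first existing one, after the last, and between any two consecutive ones. They therefore form a countable dense linear order without endpoints, which is isomorphic to $\mathbb Q$.

The map between any two of them factors through a profinite term, so its underlying map is compact by (P1). Thus they form a chain. This chain lies under $P$ and over $M$, so $w$ lifts to each of its terms. ∎

## 3. Proof of Theorem B

The next proposition adapts standard arguments about dualizable categories.

**Proposition 3.1.** *Let $U:\mathcal E\to\mathcal D$ be as in §1 and put $\mathcal N=\mathrm{Nuc}(\mathcal E)$. Then $\mathcal N$ is dualizable and $U\lambda$ is strongly continuous. For each $(\mathcal S,F)\in\mathrm{Dual}_{/\mathcal D}$, composition with $\lambda$ gives an equivalence*
$$\mathrm{Map}_{\mathrm{Dual}_{/\mathcal D}}(\mathcal S,\mathcal N)\simeq\{\text{continuous lifts of }F\text{ to }\mathcal E\}.\tag{2}$$

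*Proof.* Write $\iota:\mathcal N\to\mathrm{Ind}(\mathcal E_0)$ for the inclusion and $y:\mathcal E_0\to\mathrm{Ind}(\mathcal E_0)$ for the Yoneda embedding.

For a chain $M_\bullet$, let $x=|M_\bullet|$, and let $x_n$ be the formal colimit over $t<n$. Then $x_n\in\mathcal N$, since $\mathbb Q_{<n}\cong\mathbb Q$, and $x=\operatorname{colim}x_n$. The map $x_n\to x_{n+1}$ factors through $yM_n\to yM_{n+1/2}$.

Let $H$ be either $\iota$ or $U\lambda$. In both cases $Hx_n\to Hx_{n+1}$ factors through a compact object. So for every family $(z_i)$ in the target of $H$,
$$\lim_n\bigoplus_i\hom(Hx_n,z_i)\xrightarrow{\ \sim\ }\hom\Big(Hx,\bigoplus_iz_i\Big).$$
Using this first for the fully faithful functor $\iota$ and then for $H$, we get
$$\hom\Big(x,\bigoplus_iH^rz_i\Big)\simeq\lim_n\bigoplus_i\hom(x_n,H^rz_i)\simeq\hom\Big(x,H^r\bigoplus_iz_i\Big).$$
The objects $x$ generate $\mathcal N$, so $H^r$ preserves sums. Thus $\iota$ and $U\lambda$ are strongly continuous, and $\mathcal N$ is dualizable by (D1).

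For (2), we show that $\Psi\mapsto\lambda\Psi$ identifies strongly continuous functors $\mathcal S\to\mathcal N$ with continuous functors $\Phi:\mathcal S\to\mathcal E$ for which $U\Phi$ is strongly continuous.

Such a $\Phi$ sends $\mathcal S^{\omega_1}$ into $\mathcal E_0$. Put $\widehat\Phi=\mathrm{Ind}(\Phi)\circ\hat y$, a composite of strongly continuous functors. For $x_\bullet$ as in (D3), $\Phi x_\bullet$ is a chain and $\widehat\Phi(\operatorname{colim}x_t)=|\Phi x_\bullet|$. Hence $\widehat\Phi$ lands in $\mathcal N$, and $\lambda\widehat\Phi\simeq\Phi$ naturally.

Conversely, let $\Psi$ be strongly continuous and put $\Phi=\lambda\Psi$. On $\mathcal S^{\omega_1}$ there is a natural map $\iota\Psi\to y\Phi$, from an ind-object to its colimit. Extend it to $\mathrm{Ind}(\mathcal S^{\omega_1})$ and precompose with $\hat y$. This gives a natural map $\iota\Psi\to\widehat\Phi$, which on a generator from (D3) is
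$$\operatorname*{colim}_t\iota\Psi x_t\to\operatorname*{colim}_ty\lambda\Psi x_t.$$
Each $\iota\Psi x_s\to\iota\Psi x_t$ is compact, so it factors through a constant ind-object. On constant ind-objects the comparison is an equivalence. Hence the displayed map is an equivalence. ∎

*Proof of Theorem B.* Take $\mathcal E=\mathcal M=\mathrm{Comod}_G$. We claim that the counit $\lambda\lambda^rM\to M$ is an equivalence for every $M$. Put $X=\lambda^rM$. It suffices to show that
$$\pi_0\mathrm{Map}(W,U\lambda X)\to\pi_0\mathrm{Map}(W,UM)$$
is bijective for every compact $W$.

*Surjectivity.* By Theorem A, any $w:W\to UM$ lifts along some map $\lambda|M_\bullet|\to M$. By adjunction, that map factors through $\lambda X$.

*Injectivity.* Suppose that $w:W\to U\lambda X$ becomes null in $UM$. Write $X$ as a formal filtered colimit of objects $X_i\in\mathcal M_0$. Then $w$ lifts to some $UX_i$, and further to $UK$, where $K=\operatorname{fib}(X_i\to M)$.

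By Theorem A, this last lift factors through $U\lambda|K_\bullet|$ for some chain $K_\bullet$ mapping to $K$. The maps $K_t\to K\to X_i$ define a map $g:|K_\bullet|\to X$ in $\mathcal N$, and $w$ factors through $U\lambda(g)$. The adjoint $\lambda|K_\bullet|\to M$ of $g$ factors through the null composite $K\to X_i\to M$. So $g$ is null, and hence so is $w$. This proves the claim.

With $F=U\lambda$, the lift $\lambda$ corresponds under (1) to a map of comonads $FF^r\to G$. Its underlying transformation is $U\lambda\lambda^rU^r\to UU^r$, which is an equivalence by the claim. This proves part 1.

Equations (1) and (2) give the adjunction in part 2. We have just shown that its counit is an equivalence. ∎

**Remark 3.2.** One cannot use $\mathrm{Comod}_G$ itself in Theorem B. For the coalgebra of functions on $\mathbb G_a$ in positive characteristic, it is not dualizable [St].

## 4. Proof of Theorem C

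The internal hom $[-,-]:\mathcal V^{\mathrm{op}}\times\mathcal V\to\mathcal V$ is lax symmetric monoidal. It therefore makes $[C,B]$ an algebra for every coalgebra $C$. By definition [Pe],
$$\mathrm{Map}_{\mathrm{Coalg}}(C,\{A,B\})\simeq\mathrm{Map}_{\mathrm{Alg}}(A,[C,B]).$$

Apply the same lax monoidal functor to modules, as is done for ordinary categories in [V, §6.2]. For a left $C$-comodule $X$ and a left $B$-module $N$, this makes $[X,N]=\hom_B(B\otimes X,N)$ a left $[C,B]$-module. The construction is natural in all variables and compatible with the action of $\mathcal V$. By the enriched Yoneda lemma, it comes from a right $[C,B]$-action on $B\otimes X$.

Consequently, a $C$-coaction $\rho$ on a continuous functor $F:\mathcal S\to\mathcal V$ gives an algebra map
$$\kappa:[C,B]\to\mathrm{End}(B\otimes F)^{\mathrm{op}},$$
where $B\otimes F$ is regarded as a functor $\mathcal S\to\mathrm{LMod}_B$. The underlying module of the target is $\hom(F,B\otimes F)$, and $\kappa$ is given by $\varphi\mapsto(\varphi\otimes F)\rho$. If $F$ is strongly continuous and $C=\mathrm{coEnd}(F)$, this is the adjunction equivalence. Hence
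$$[\mathrm{coEnd}(F),B]\simeq\mathrm{End}(B\otimes F)^{\mathrm{op}}\quad\text{as algebras}.\tag{3}$$

The universal map $A\to[\{A,B\},B]$ gives a continuous functor
$$\Theta:\mathrm{Comod}_{\{A,B\}}\to\mathrm{Rep}(A,B)$$
over $\mathcal V$. For $(\mathcal S,F)\in\mathrm{Dual}_{/\mathcal V}$, equations (1) and (3) give
$$\begin{aligned}\{\text{lifts of }F\text{ to }\mathrm{Comod}_{\{A,B\}}\}&\simeq\mathrm{Map}_{\mathrm{Coalg}}(\mathrm{coEnd}(F),\{A,B\})\\&\simeq\mathrm{Map}_{\mathrm{Alg}}(A,\mathrm{End}(B\otimes F)^{\mathrm{op}})\\&\simeq\{\text{lifts of }F\text{ to }\mathrm{Rep}(A,B)\}.\end{aligned}$$
By naturality of $\kappa$ in $C$, the composite is induced by $\Theta$.

By (2) and the Yoneda lemma, $\Theta$ induces an equivalence
$$\mathrm{Nuc}(\mathrm{Comod}_{\{A,B\}})\simeq\mathrm{Nuc}(\mathrm{Rep}(A,B))$$
over $\mathcal V$. Theorem B now gives the first assertion.

For the colimit formula, let $F$ be the fibre functor. By (D2), $F^rR$ is the colimit of the $\omega_1$-compact objects $Y$ mapping to it. A map $Y\to F^rR$ is the same as a map $FY\to R$. Apply $F$. ∎

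**Remark 4.1.** The measuring comodules of [V, §6.3] have a similar description. For a left $A$-module $M$ and a left $B$-module $N$, let $Q(M,N)$ be the $\{A,B\}$-comodule representing $X\mapsto\mathrm{Map}_A(M,[X,N])$. Since $\lambda\lambda^r\simeq\mathrm{id}$, its underlying module is $FZ$, where $Z\in\mathrm{Nuc}(\mathrm{Rep}(A,B))$ represents
$$Y\mapsto\mathrm{Map}_A(M,\hom_B(B\otimes FY,N)).$$

## 5. Proof of Theorem D

Let $R=k$ be a field. Regard graded vector spaces as complexes with zero differential. Put $T=T(V)$ and $C=\mathrm{Cofree}(V)$.

Let $\mathcal E$ be the $\infty$-category of pairs $(M,\rho:M\to V\otimes M)$ with $M\in\mathrm{Mod}_k$. It is presentable and stable, with natural fibre sequences [NS, Proposition II.1.5]
$$\hom_{\mathcal E}(M,N)\to\hom(UM,UN)\xrightarrow{\ \delta\ }\hom(UM,V\otimes UN),\qquad\delta f=\rho f-(1\otimes f)\rho.\tag{4}$$
Let $\mathcal A$ be the abelian category of such pairs in graded vector spaces. Every $M\in\mathcal E$ is equivalent to $H_*M\in\mathcal A$, by an equivalence inducing the identity on homology.

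For $(\mathcal S,F)\in\mathrm{Dual}_{/\mathcal V}$, the lifts of $F$ to $\mathcal E$ form the space
$$\mathrm{Map}(F,V\otimes F)\simeq\mathrm{Map}_{\mathcal V}(\mathrm{coEnd}(F),V)\simeq\mathrm{Map}_{\mathrm{Coalg}}(\mathrm{coEnd}(F),C).$$
As in §4, the functor $\Theta:\mathrm{Comod}_C\to\mathcal E$ defined by $C\to V$ therefore induces an equivalence on $\mathrm{Nuc}$. From now on $F$ denotes the fibre functor of $\mathrm{Nuc}(\mathcal E)$. Theorem B gives
$$\Theta(C)\simeq\lambda F^rk\quad\text{in }\mathcal E,\tag{5}$$
compatibly with the counit maps to $k$. We compute the right side.

**Step 1: $\mathrm{Nuc}(\mathcal E)=\mathrm{Ind}(\mathcal E^{\mathrm{fd}})$, where $\mathcal E^{\mathrm{fd}}$ consists of the objects with finite-dimensional homology.**

Constant chains give one inclusion. For the other, it suffices to show that a composite $M''\to M'\to M$ of two maps of finite rank on homology factors through $\mathcal E^{\mathrm{fd}}$.

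Call a map a *ghost* if it is zero on homology. By (4), a ghost $X\to Y$ comes from $\pi_1\hom(UX,V\otimes UY)$. A second ghost $Y\to Z$ annihilates this group. So the composite of two ghosts is null.

Realize the homology images of our two maps by maps $N'\to M'$ and $N\to M$, with $N',N\in\mathcal E^{\mathrm{fd}}$. Put $\overline M=\operatorname{cofib}(N'\oplus N\to M)$. The map $M''\to\overline M$ factors as
$$M''\to M'/N'\to\overline M.$$
The first arrow is a ghost by the choice of $N'$. The second is a ghost because $H_*M'$ surjects onto $H_*(M'/N')$ and maps to zero in $H_*\overline M$. So the composite is null, and $M''\to M$ factors through $N'\oplus N$.

**Step 2: for $M\in\mathcal E^{\mathrm{fd}}$, the counit of $T$ induces an equivalence $\hom_{\mathcal E}(M,T)\simeq\hom(UM,k)$.**

Here $T$ is an object of $\mathcal A$ via $T\to T\otimes T\to V\otimes T$.

First, finite-dimensional graded $T$-comodules are the same as finite-dimensional objects of $\mathcal A$. Indeed, a coaction on $M$ is a coalgebra map from the matrix coalgebra $M\otimes M^*$ to $T$, hence a linear map $M\otimes M^*\to V$. The morphisms also agree. If $f:M\to N$ is a map in $\mathcal A$, the automorphism $(m,n)\mapsto(m,n+fm)$ of $M\oplus N$ preserves $\rho$. It therefore preserves the unique coaction inducing $\rho$, so $f$ is colinear.

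We may take $M\in\mathcal A$. By shifting $M$, it is enough to examine $\delta$ in degree zero. Its kernel consists of the comodule maps $M\to T$, which the counit identifies with the linear maps $M\to k$.

To see that $\delta$ is surjective, take $g:M\to V\otimes T$. By the classical fundamental theorem, $g$ lands in $V\otimes T'$ for a finite-dimensional subcoalgebra $T'$. Give $T'\oplus M$ the structure
$$\rho(t,m)=\rho(t)+g(m)+\rho(m).$$
It is then a $T$-comodule containing $T'$. Since $T$ is an injective comodule, the inclusion $T'\to T$ extends to $T'\oplus M$. The restriction $f$ of this extension to $M$ satisfies $\delta f=g$.

**Step 3: conclusion.**

By (4), objects of $\mathcal E^{\mathrm{fd}}$ are compact in $\mathcal E$. Steps 1 and 2 therefore show that $F^rk$ is the formal colimit of the finite-dimensional subcoalgebras of $T$. So (5) gives an isomorphism $j:T\to H_*C$ in $\mathcal A$ that commutes with the counits.

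By the Künneth theorem, $H_*C$ is a graded coalgebra. Its map to $V$ induces a coalgebra map $q:H_*C\to T$. The composite $qj$ is an endomorphism of $T$ in $\mathcal A$ commuting with the counit. By Step 2 it agrees with the identity on every finite-dimensional subcoalgebra. Hence $qj=\mathrm{id}$, and $q$ is an isomorphism.

Finally, the map of $\mathbb E_1$-coalgebras $T\to C$ determined by $T\to V$ induces a section of $q$ on homology. It is therefore an equivalence. ∎

## 6. Proof of Theorem E

### The coalgebra

For $X\in\mathrm{Fun}(([0,1],\le),\mathcal V)$, put $(\Gamma X)(t)=\operatorname{colim}_{s<t}X(s)$. Then $\Gamma$ is a continuous coreflection onto the subcategory $\mathcal S$ of those $X$ for which $\Gamma X\to X$ is an equivalence. This is a standard dualizable category; compare [E].

For an interval $I=(a,b]$, define
$$F_I:\mathcal S\to\mathcal V,\qquad F_I(X)=\operatorname{cofib}(X(a)\to X(b)).$$
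Its right adjoint sends $W$ to the object $W_I\in\mathcal S$ that is constant with value $W$ on $I$ and zero elsewhere. If $I'$ and $I''$ are the left and right halves of $I$, there is a cofibre sequence
$$F_{I'}\to F_I\to F_{I''}.\tag{6}$$

Let $D_n$ be the sum of the $F_I$ over the dyadic intervals $I=(i2^{-n},(i+1)2^{-n}]\subseteq(0,1]$. Put
$$F=D_0\oplus\bigoplus_{n\ge1}D_n^{\oplus2^{n-1}}=\bigoplus_\alpha F_{I_\alpha}.$$
The multiplicities matter only for part 3.

**The functor $F$ is strongly continuous.** Its right adjoint is $W\mapsto\Gamma(\prod_\alpha W_{I_\alpha})$, with the product formed pointwise. Let $Z$ be the cofibre of $\bigoplus_\alpha W_{I_\alpha}\to\prod_\alpha W_{I_\alpha}$.

For $s<t$, the map $Z(s)\to Z(t)$ factors through the cofibre of $\bigoplus W\to\prod W$, indexed by those $\alpha$ with $s,t\in I_\alpha$. There are only finitely many such $\alpha$, so this cofibre is zero. Hence $\Gamma Z=0$, and
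$$F^rW\simeq\bigoplus_\alpha W_{I_\alpha},$$
which preserves colimits in $W$.

Define the coalgebra
$$C=\mathrm{coEnd}(F)\simeq\bigoplus_{\alpha,\beta}F_{I_\alpha}(R_{I_\beta}).$$
The module $F_{(a,b]}(R_I)$ is $R$ if $b\in I$ and $a\notin I$. It is $R[1]$ if $a\in I$ and $b\notin I$, and zero otherwise. Both nonzero cases occur infinitely often, so $C$ has the stated underlying module.

### Proof of part 1

Let $N$ be a $C$-comodule that is perfect over $R$. The canonical functor $\mathcal S\to\mathrm{Comod}_C$ sends $F^rW$ to the cofree comodule on $W$. By adjunction it is fully faithful on objects of this form.

The cobar resolution of $N$ therefore lifts to a cosimplicial object $X^\bullet$ of $\mathcal S$. We have $\operatorname{Tot}FX^\bullet\simeq N$, and $N\to FX^0$ is the coaction, a split monomorphism of $R$-modules.

For a continuous $H:\mathcal S\to\mathcal V$, put $H\langle N\rangle=\operatorname{Tot}HX^\bullet$. This is exact in $H$, and there is a natural map $H\langle N\rangle\to HX^0$. Since $F_{I_\alpha}$ is a retract of $F$, the $\alpha$-component of the coaction $N\to\bigoplus_\alpha F_{I_\alpha}X^0$ factors as
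$$N\to F_{I_\alpha}\langle N\rangle\to F_{I_\alpha}X^0,$$
a split epimorphism followed by a split monomorphism. This component is therefore null if and only if $F_{I_\alpha}\langle N\rangle=0$.

Since $N$ is perfect, all but finitely many components are null. So $F_I\langle N\rangle=0$ for all sufficiently short dyadic $I$. By (6) and induction, it vanishes for every dyadic $I$.

Thus all components are null. As $N$ is perfect, the coaction itself is null. It is also a split monomorphism, so $N=0$. ∎

### Proof of part 2

A coalgebra mapping to $C$ is a $C$-comodule. By part 1, every coalgebra with finite-dimensional homology that maps to $C$ is zero.

A strict dg coalgebra is the filtered union of its finite-dimensional dg subcoalgebras [GG, AJ]. If it maps to $C$, all of these are acyclic, and hence so is their union.

The functor $T$ preserves filtered colimits, because finite-dimensional graded coalgebras are finitely presentable and generate. By Theorem D, $\mathrm{Cofree}$ also preserves filtered colimits. Its left adjoint, the forgetful functor, therefore preserves compact objects.

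So compact coalgebras have finite-dimensional homology, and those mapping to $C$ are zero. Hence $C$ is not a colimit of compact objects. ∎

### Proof of part 3

Let
$$A_0=k\langle f_1,f_2,f_3,g_1,g_2,g_3,h\rangle,\qquad dh=\sum_i g_if_i,$$
where the $f_i$ and $g_i$ are cycles of degree $0$ and $h$ has homological degree $1$. These elements define maps of right modules $A_0\to A_0^{\oplus3}\to A_0$ and a null-homotopy of their composite. The total cofibre is a twisted complex $K$ on $A_0[2]\oplus A_0^{\oplus3}[1]\oplus A_0$.

Form $A$ by freely adjoining the $25$ matrix entries of a contracting homotopy of $K$. The differential of $K$ is triangular, so $A$ is a finite cell algebra. A dg algebra $E$ receives a map from $A$ whenever there is a cofibre sequence $E\to E^{\oplus3}\to E$ of right $E$-modules, because an acyclic finite semifree module is contractible.

Every left or right $A$-module $X$ sits in a cofibre sequence $X\to X^{\oplus3}\to X$ of complexes. If $d=\dim H_*X$ is finite, then $3d\le2d$, so $X=0$.

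Let $A'$ be any dg model of $A$. The dual of a finite-dimensional dg subcoalgebra of the strict Sweedler dual $P(A',k)$ is a finite-dimensional $A'$-module, so it is acyclic. Hence $P(A',k)$ is acyclic.

It remains to show that $\{A,k\}\ne0$. To (6), add the split sequence $F_{I''}\to F_{I'}\oplus F_{I''}\to F_{I'}$. Summing over the dyadic intervals of length $2^{-n}$ gives a cofibre sequence
$$D_{n+1}\to D_n\oplus D_{n+1}\to D_{n+1}.$$
Sum $2^n$ copies of this sequence for each $n\ge0$, together with the split sequence $D_0\to D_0^{\oplus2}\to D_0$.

Both outer terms are $F$. In the middle term, $D_0$ occurs three times, and for $n\ge1$ the functor $D_n$ occurs $2^n+2^{n-1}=3\cdot2^{n-1}$ times. We obtain a cofibre sequence
$$F\to F^{\oplus3}\to F.$$

Apply $\hom(-,F)$ and choose a dg model of $\mathrm{End}(F)^{\mathrm{op}}$. By the construction of $A$ and by (3), there is an algebra map
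$$A\to\mathrm{End}(F)^{\mathrm{op}}\simeq[C,k].$$
It corresponds to a coalgebra map $C\to\{A,k\}$. The counit of $C$ factors through this map, and it is not null because $C\neq0$. Therefore $\{A,k\}\neq0$. ∎
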